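\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Aut}{Aut}


\begin{document}
\title{On Particle Fixation in Transitive Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for Activated Random Walks on any transitive graph, unimodular or not, started from any invariant configuration of active particles with finite density, all vertices fixate if and only if all particles do. Amir and Gurel-Gurevich proved the forward implication for unimodular graphs and i.i.d.\ configurations.

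We also determine exactly which path distributions make this implication true under every invariant interaction. On a unimodular graph all of them do, so that neither locality of the interaction nor independence of the initial configuration is needed. On a nonunimodular graph even simple random walk does not, and the result for Activated Random Walks rests on a different argument.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G=(V,E)$ is an infinite connected graph with degrees at most $d$, $o$ is a fixed vertex, and $\N=\{0,1,\dots\}$. Fix $0<\lambda<\infty$ and a nearest-neighbor transition kernel $p$ on $G$. In the \emph{activated random walk} (ARW) model, each vertex $v$ starts with a random number $N_v$ of particles, all of them \emph{active}. An active particle jumps according to $p$ at rate $1$, and when it is alone at its vertex it turns \emph{inactive} at rate $\lambda$. It then waits until the arrival of another particle reactivates it. The walks and clocks are independent of each other and of $N=(N_v)$. The process is well defined whenever $\sup_v\E N_v<\infty$ (Claim~\ref{exists}).

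Let $M(u)$ be the total number of visits to $u$, counted with multiplicity and including the particles that start there. The model is \emph{vertex-fixating} if a.s.\ $M(u)<\infty$ for all $u$, and \emph{particle-fixating} if a.s.\ each particle jumps finitely many times. Our subject is whether the first property forces the second, or whether particles can escape to infinity while every finite region comes to rest.

Except in Theorem~\ref{tight}, we assume that a subgroup $\Gamma\le\Aut(G)$ acts transitively on $V$, and \emph{invariant} means $\Gamma$-invariant. Write $\Gamma_x$ for the stabilizer of $x$. There is a \emph{weight} $w:V\to(0,\infty)$ satisfying
\[
\frac{w(x)}{w(y)}=\frac{|\Gamma_x y|}{|\Gamma_y x|}\qquad\text{for all }x,y\in V.
\]
These ratios are invariant, and are at most $d$ for neighbors. The group $\Gamma$ is \emph{unimodular} if $w$ is constant, and $G$ is unimodular if $\Aut(G)$ is. For these facts and the next one see \cite[Section 8.2]{LP}.

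\medskip
\textbf{Mass Transport Principle}: If $F:V\times V\to[0,\infty]$ satisfies $F(\gamma x,\gamma y)=F(x,y)$ for all $\gamma\in\Gamma$, then for every $u\in V$,
\begin{equation}\label{mtp}
\sum_{x\in V}F(u,x)=\sum_{v\in V}F(v,u)\,\frac{w(v)}{w(u)}.
\end{equation}

Our first result concerns arbitrary interactions, and we record only their outcome. A \emph{model} is a random family $(N_v,y^{v,i},L^{v,i})_{v\in V,\,i\in\N}$, where $N_v\in\N$, $L^{v,i}\in\N\cup\{\infty\}$, and $y^{v,i}=(y^{v,i}_n)_{n\in\N}$ is a nearest-neighbor path from $v$, called the \emph{putative path}. Particle $(v,i)$ exists if $i<N_v$, and in that case it makes the first $L^{v,i}$ jumps of its putative path. Let $\nu$ be a $\Gamma_o$-invariant law on paths from $o$. A \emph{$\nu$-model} is a model such that
\begin{itemize}
\item the law of the whole family is invariant, and
\item for each $i$, the path $y^{o,i}$ has law $\nu$ and the paths $(y^{v,i})_{v\in V}$ are pairwise independent.
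\end{itemize}
Nothing else is assumed. The numbers $N_v$ may depend on each other and on the paths, and the interaction may have infinite range or look into the future.

Call a path \emph{light} if it visits each vertex finitely many times and the set of vertices it visits has finite total weight. If $\Gamma$ is unimodular, there are no light paths.

\begin{theorem}\label{general}
The following are equivalent.
\begin{enumerate}
\item Every vertex-fixating $\nu$-model is particle-fixating.
\item The set of light paths has $\nu$-probability $0$.
\end{enumerate}
In particular, if $\Gamma$ is unimodular then \textup{(1)} holds for every $\nu$.
\end{theorem}

The proof is quantitative (Claim~\ref{moment}). When (2) fails, it gives a counterexample with one particle per vertex, in which each particle decides when to stop by looking only at its own past. On a nonunimodular graph simple random walk is a.s.\ light (Section~\ref{sec:arw}), so there the implication is false even for local interactions between simple random walks. Nevertheless, it is always true for ARW.

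\begin{theorem}\label{arw}
Let $\Gamma$ be any transitive subgroup of $\Aut(G)$. Suppose that $p$ and the law of $N$ are invariant and that $\E N_o<\infty$. Then ARW is vertex-fixating if and only if it is particle-fixating.
\end{theorem}

The cases not covered by Theorem~\ref{general} come from a criterion that involves no symmetry. Let $g(x,y)=\sum_{j\ge0}p^j(x,y)$ be the Green function.

\begin{theorem}\label{tight}
Consider ARW on a bounded degree graph, with $\sup_v\E N_v<\infty$. Suppose that $\sup_x\P(M(x)>k)\to0$ as $k\to\infty$. Suppose also that for the $p$-walk $(Y_n)$ started at any given vertex, the variables
\[
H_n=\sum_{k=0}^n g(Y_k,Y_n),\qquad n\in\N,
\]
are finite and form a tight family. Then the model is particle-fixating.
\end{theorem}

For simple random walk $g(x,y)\le d\,g(y,x)$, which gives $\E H_n\le d\sum_j(j+1)\sup_xp^j(x,x)$. The condition on $H_n$ therefore holds on every nonamenable bounded degree graph, and on the integer lattice in dimension at least $5$.

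Finally, fixation preserves the density of particles. Let $N^\infty_u$ be the number of particles that stop at $u$. When $\nu$ is the law of the $p$-walk, we call a $\nu$-model \emph{nonanticipating} if, given $\{i<N_v,\ L^{v,i}>n,\ y^{v,i}_n=x\}$, the vertex $y^{v,i}_{n+1}$ has law $p(x,\cdot)$. ARW has this property.

\begin{corollary}\label{density}
A vertex-fixating $\nu$-model satisfies $\E N^\infty_o=\E N_o$ in each of the following cases.
\begin{enumerate}
\item[(a)] $\Gamma$ is unimodular.
\item[(b)] $\nu$ is the law of a walk with an invariant doubly stochastic kernel $p$, such as simple random walk, and the model is nonanticipating.
\end{enumerate}
In both cases, if at most one particle can stop at each vertex, then $\E N_o\le1$.
\end{corollary}

\begin{proof}
For (a), every particle stops by Theorem~\ref{general}. Apply \eqref{mtp} to the expected number of particles that start at one vertex and stop at another.

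Case (b) uses the method of Theorem~\ref{general} rather than its statement. Fix $i$. Let $Z_n(x)$ count the existing particles $(v,i)$ with $y^{v,i}_n=x$ and $L^{v,i}\ge n$, and let $Z_n'(x)$ count those among them with $L^{v,i}>n$. Then $Z_n(o)\le\sum_v\one\{y^{v,i}_n=o\}$, and this sum has mean $1$ and variance at most $1$. Hence $(Z_n(o))_n$ is uniformly integrable. Since $\sum_nZ_n(o)\le M(o)<\infty$, we get $\E Z_n(o)\to0$. Moreover,
\[
\E Z_{n+1}(o)=\sum_xp(x,o)\,\E Z'_n(x)=\E Z'_n(o).
\]
The expected number of particles of index $i$ that stop at $o$ is thus $\sum_n\E\big(Z_n(o)-Z'_n(o)\big)=\E Z_0(o)=\P(N_o>i)$. Now sum over $i$.
\end{proof}

Amir and Gurel-Gurevich \cite{AGG} proved that vertex fixation implies particle fixation when $G$ is unimodular, $N$ is i.i.d., the paths are independent and have infinite range, and the interaction is invariant and local. They define fixation through eventual inactivity, but their theorem is contained in Theorem~\ref{general}. Indeed, in their setting a vertex that is eventually free of active particles is visited finitely often, and a particle that stops at such a vertex is eventually inactive. Rolla and Tournier \cite{RT} constructed the labeled ARW to which that theorem applies, and Rolla's survey \cite[Sections 10 and 12.2]{Rolla} treats particle fixation and mass conservation for unimodular walks. Junge, Kaufman and Meisel \cite{JKM} use mass conservation for i.i.d.\ configurations, and record unimodular walks as its known scope. They also quote the equivalence of the two kinds of fixation for ergodic configurations on the integer lattice, citing \cite{RT}, but the statement there \cite[Theorem 4]{RT} assumes an i.i.d.\ configuration. We know of no earlier proof without that assumption, or without unimodularity. For ARW with simple random walks and i.i.d.\ $N$, the bound $\E N_o\le1$ on bounded degree graphs is due to Shellef \cite{Shellef}.

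Some independence between the paths is necessary in Theorem~\ref{general}. The uniform spanning tree of $\Z^2$ has one end \cite{Pemantle}. If a particle from each vertex follows the tree to infinity, then each vertex is visited finitely often and no particle stops.

\section{Proof of Theorem~\ref{general}}

As in \cite{AGG}, we spread mass over the first vertices of each putative path and estimate a variance. There the mass is sent only by particles that satisfy a local approximation of nonfixation. We let every putative path send mass, whether or not its particle moves or even exists. The interaction then plays no part in the variance.

Fix $i$. Let $T_v$ be the set of vertices visited by particle $(v,i)$, empty if there is no such particle, and put
\[
\ell_v=\sum_{x\in T_v}\Big(1\wedge\frac{w(x)}{w(v)}\Big),\qquad D=\#\{v: o\in T_v\}.
\]
Note that $D\le M(o)$, and that $\ell_v=|T_v|$ in the unimodular case.

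\begin{claim}\label{moment}
In every $\nu$-model, $\E(\ell_o\wedge r)\le\E(D\wedge2r)+\frac14$ for all $r>0$.
\end{claim}

\begin{proof}
List the distinct vertices $x_0,x_1,\dots$ of $y^{v,i}$ in order of first appearance; the list may be finite. Let $A_k=\sum_{j\le k}(1\wedge w(x_j)/w(v))$, with $A_{-1}=0$. Define
\[
f(v,x_k)=(A_k\wedge r)-(A_{k-1}\wedge r),
\]
and $f(v,x)=0$ for $x$ off the path. Since $T_v$ is an initial segment of the list,
\[
\sum_{x\in V}f(v,x)\le r,\qquad\sum_{x\in T_v}f(v,x)=\ell_v\wedge r .
\]
The variable $q_v=f(v,o)w(v)/w(o)$ lies in $[0,1]$ and is a function of $y^{v,i}$ alone. Set
\[
Q=\sum_vq_v,\qquad Z=\sum_vq_v\one\{o\in T_v\}.
\]
Applying \eqref{mtp} to $\E f(v,x)$ and to $\E\big(f(v,x)\one\{x\in T_v\}\big)$ gives $\E Q\le r$ and $\E Z=\E(\ell_o\wedge r)$. By pairwise independence, $\Var Q\le\sum_v\E q_v^2\le r$. Using $(a-r)^+\le a^2/(4r)$ with $a=Q-\E Q$, we find
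\[
Z\le D\wedge Q\le(D\wedge2r)+(Q-2r)^+\le(D\wedge 2r)+\frac{(Q-\E Q)^2}{4r}.
\]
Take expectations.
\end{proof}

In particular,
\begin{equation}\label{tail}
\P(\ell_o\ge r)\le\frac{\E(D\wedge2r)+1/4}{r}.
\end{equation}
For instance, if $\Gamma$ is unimodular and $\P(M(o)\ge r)=O(r^{-\alpha})$ with $0<\alpha<1$, then the number of vertices visited by a particle obeys the same tail bound.

Assume (2), and take a vertex-fixating $\nu$-model. The right side of \eqref{tail} tends to $0$ by dominated convergence, so a.s.\ $\ell_v<\infty$ for all $v$. Only finitely many terms of a convergent series can equal $1$, and hence $T_v$ has finite weight. By vertex fixation, the particle also visits each vertex finitely often. If it jumped infinitely many times, its putative path would therefore be light, which has probability $0$. As $i$ was arbitrary, (1) follows.

It remains to prove the converse.

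\begin{claim}
If light paths have positive $\nu$-probability, then some $\nu$-model is vertex-fixating and not particle-fixating.
\end{claim}

\begin{proof}
Given $K\ge1$ and positive integers $b_0,b_1,\dots$, call a finite or infinite path from $v$ \emph{admissible} if its range has weight at most $Kw(v)$ and, for each $k$, it visits its $k$-th distinct vertex at most $b_k$ times. Choose $K$ so that the light paths from $o$ with range of weight at most $Kw(o)$ have probability $a>0$. Then choose $b_k$ so that the $k$-th requirement excludes light paths of total probability at most $a2^{-k-2}$. An infinite path is now admissible with probability at least $a/2$.

Take $N\equiv1$ and independent putative paths, and stop each particle as soon as the path it has traveled is not admissible. This is a $\nu$-model, and it is not particle-fixating. Each particle visits each vertex finitely often. Since the last jump multiplies the weight by at most $d$, the set $T_v$ has weight at most $(1+d)Kw(v)$. Apply \eqref{mtp} to $F(v,x)=\P(x\in T_v)w(x)/w(v)$ to get
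\[
\sum_v\P(o\in T_v)=\E\sum_{x\in T_o}\frac{w(x)}{w(o)}\le(1+d)K .
\]
So finitely many particles visit $o$, and the model is vertex-fixating.
\end{proof}

\section{Proof of Theorem~\ref{tight}}

We follow one tagged particle. The difficulty is that it wakes other particles, so the activity it meets may be far from typical. We bound its effect by that of placing an extra particle at each step of its path, and show that the cost of these extra particles is controlled by $H_n$. The tagged particle then has a fair chance of being left behind at each step.

We begin by constructing the process. Each particle receives a putative $p$-walk and two Poisson clocks, a jump clock of rate $1$ and a sleep clock of rate $\lambda$. Both are read along its \emph{inner time}, which advances only while it is active. For finite $B\subset V$, the \emph{$B$-system} is the process formed by the particles that start in $B$. The \emph{history} of a vertex records which particles are there at each time, and in which states. The next claim is proved in \cite{RT} in the unimodular setting. We follow their idea of bounding the influence of a single particle, with an exponential weight that makes symmetry unnecessary.

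\begin{claim}\label{exists}
Let $\sup_v\E N_v<\infty$ and let $B_j\uparrow V$ be finite sets. Almost surely, for all $z$ and $t$, the history of $z$ during $[0,t]$ in the $B_j$-system is the same for all large $j$. Any two such sequences $(B_j)$ a.s.\ give the same limit.
\end{claim}

\begin{proof}
Condition on $N$, and consider two finite systems that differ by one particle, which starts at $v$. We run an auxiliary process on the same paths and clocks. At time $0$ we \emph{mark} that particle and the vertex $v$. From the moment it is marked, a particle moves along its putative path without ever sleeping, and marks every vertex it reaches. The unmarked particles perform ARW among themselves, ignoring the marked ones. An unmarked particle is marked as soon as it is inactive at a marked vertex.

Two statements hold by induction over the successive transitions. First, each unmarked particle has the same position, state and inner time in all three processes. Second, in both original systems each marked particle is at a marked vertex. The second holds because the inner time of such a particle lies between its value at marking and its current value in the auxiliary process. For the first, a marked particle cannot wake an unmarked one, since marked vertices carry no inactive unmarked particles. If it prevents an unmarked particle from turning inactive, that particle is marked at the same moment. Consequently the two histories of $z$ agree until $z$ is marked.

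Let $\varphi(x)=(2d)^{\dist(v,x)}$. In the auxiliary process, let $\Phi_t$ be the sum of $\varphi$ over the marked vertices plus its sum over the positions of the marked particles. A marked particle at $x$ jumps at rate $1$. This marks at most one vertex and one particle, so it increases $\Phi$ by at most $6d\varphi(x)$. At a marked vertex $x$, an unmarked particle turns inactive at rate at most $\lambda$, which increases $\Phi$ by $\varphi(x)$. Hence $\E\Phi_t\le2e^{(6d+\lambda)t}$, and
\[
\P(z\text{ is marked by time }t)\le2e^{(6d+\lambda)t}(2d)^{-\dist(v,z)}.
\]

Now pass from each $B_j$-system to the next by adding particles one at a time. At most $d^r$ vertices are at distance $r$ from $z$. So the expected number of additions that alter the history of $z$ during $[0,t]$ is finite, which proves convergence. To compare two sequences, use a third that shares a subsequence with each.
\end{proof}

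ARW on $G$ is defined as this limit. Up to time $t$ a particle is confined to a finite part of its putative path, so its trajectory on $[0,t]$ is also eventually constant in $j$. The construction commutes with automorphisms. The process is nonanticipating, since in a $B$-system the time of a particle's $(n+1)$-th jump does not depend on its putative path after step $n$.

A particle that jumps finitely often has bounded inner time. It thus hears its sleep clock finitely often, and is eventually inactive. Also, each vertex is visited finitely often in bounded time. It follows that $M(u)<\infty$ exactly when $u$ is eventually free of active particles.

We next recall the site-wise representation; see \cite{RS} and \cite[Section 2.2]{Rolla}. Each vertex $x$ carries an infinite stack of \emph{instructions}. These are independent of each other and of $N$. An instruction at $x$ is ``sleep'' with probability $\lambda/(1+\lambda)$ and ``jump to $y$'' with probability $p(x,y)/(1+\lambda)$. To \emph{topple} $x$ is to execute its first unused instruction. A jump moves one particle to $y$ and leaves all particles at $y$ active. A sleep instruction makes a lone particle inactive and otherwise does nothing. A toppling is \emph{acceptable} if $x$ holds a particle, and \emph{legal} if it holds an active one.

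All our toppling sequences start from a configuration $\xi\in\N^V$ of active particles. After an acceptable sequence, the following rule holds.
\begin{equation}\label{rule}
\parbox{0.85\textwidth}{A vertex holds an active particle if and only if it holds at least two particles, or it holds exactly one and the last instruction used there, if any, was a jump.}
\end{equation}
Indeed, after a jump all particles at the vertex are active until its next toppling. If instead the last instruction was ``sleep'' and one particle is present, then it was alone at that toppling and no particle has arrived since.

The next statement is the least action principle \cite[Lemma 2.1]{Rolla}. We repeat its short proof, which works on any graph.

\begin{claim}\label{lap}
Let $\alpha$ be a finite acceptable sequence for $\xi$ that leaves no active particle in $U\subset V$. Let $\beta$ be a finite legal sequence for $\xi$ that topples only vertices of $U$. Then $\beta$ topples no vertex more often than $\alpha$ does.
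\end{claim}

\begin{proof}
Otherwise, stop $\beta$ just before it first exceeds $\alpha$, say at $x\in U$. At this point $x$ holds an active particle. It has used the same instructions as under $\alpha$, and has received no more particles. By \eqref{rule}, $x$ holds an active particle after $\alpha$, a contradiction.
\end{proof}

For finite $U$, let $m^U_\xi(x)$ be the supremum of the number of topplings of $x$ over finite legal sequences in $U$. It depends on $\xi$ only through $\xi|_U$. Let $m_\xi(x)$ be its increasing limit as $U\uparrow V$. For the rest of this section the hypotheses of Theorem~\ref{tight} are in force, and $K$ is a positive integer.

\begin{claim}\label{odometer}
$\sup_x\P(m_N(x)\ge K)\to0$ as $K\to\infty$.
\end{claim}

\begin{proof}
Let $U\subset B$ be finite. We may generate the $B$-system by letting each active particle, at rate $1+\lambda$, execute the first unused instruction at its vertex. Let $J_K$ be the number of jumps among the first $K$ instructions at $x$. It is binomial with parameters $K$ and $1/(1+\lambda)$. If $m_N^U(x)\ge K$ and $U$ has no active particle at time $t$, then by Claim~\ref{lap} at least $J_K$ jumps out of $x$ have occurred by time $t$. So in the $B$-system,
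\begin{align*}
\P(m^U_N(x)\ge K)\le\P(J_K\le k)&+\P(\text{more than $k$ jumps out of $x$ by time $t$})\\
&+\P(\text{$U$ has an active particle at time $t$}).
\end{align*}
Let $B\uparrow V$, using Claim~\ref{exists}. Then let $t\to\infty$, so that the last term vanishes by vertex fixation. Finally let $U\uparrow V$. This yields
\[
\P(m_N(x)\ge K)\le\P(J_K\le k)+\P(M(x)>k).
\]
Take the supremum over $x$, and let $K\to\infty$ and then $k\to\infty$.
\end{proof}

Keeping a particle at a vertex in order to disable its sleep instructions goes back to the weak stabilization of Stauffer and Taggi \cite{ST}. Paying for an extra particle by forcing it to walk away is an idea of Taggi \cite{Taggi}, also used in \cite{JKM}. Those papers treat a single extra particle. We need one for each step of a path.

\begin{claim}\label{extra}
Let $x,x_0,\dots,x_n\in V$ and $\xi=N+\sum_{k=0}^n\delta_{x_k}$. Then
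\[
\P(m_\xi(x)\ge2K)\le\P(m_N(x)\ge K)+\frac{1+\lambda}{K}\sum_{k=0}^ng(x_k,x).
\]
\end{claim}

\begin{proof}
Fix a finite $U$. The $p$-walk is transient from every vertex, because $H_0<\infty$. Take the extra particles one at a time, and move each by acceptable topplings until it is outside $U$. Each follows a $p$-walk and uses $1+\lambda$ instructions per step on average. So the number $X$ of topplings of $x$ in this stage has mean at most $(1+\lambda)\sum_kg(x_k,x)$.

Every vertex toppled so far last used a jump. By \eqref{rule}, the configuration in $U$ is now $N|_U$, with all particles active. Given $N$, the unused instructions have the law of the original stacks. Continue with legal topplings in $U$ until no active particle is left there. This stage a.s.\ ends: by Claim~\ref{lap}, it is no longer than the acceptable sequence that moves all particles out of $U$. The number $X'$ of topplings of $x$ in this stage is stochastically dominated by $m_N(x)$.

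By Claim~\ref{lap}, $m^U_\xi(x)\le X+X'$. Apply Markov's inequality to $X$ and let $U\uparrow V$.
\end{proof}

Now tag a particle $(v,i)$. Let $Y$ be its putative path, taken independent of $N$ and of the stacks, and define
\[
\xi_n=N+\sum_{k=0}^n\delta_{Y_k},\qquad R_n=m_{\xi_n}(Y_n),\qquad\varepsilon(K)=\sup_n\P(R_n>K).
\]
Conditioning on $Y$ and using Claim~\ref{extra}, we obtain
\[
\P(R_n\ge2K)\le\sup_x\P(m_N(x)\ge K)+\E\Big(1\wedge\frac{(1+\lambda)H_n}{K}\Big).
\]
Claim~\ref{odometer} and the tightness of $(H_n)$ therefore give
\begin{equation}\label{eps}
\varepsilon(K)\to0\qquad\text{as }K\to\infty.
\end{equation}

Fix a finite $B\ni v$, and generate the $B$-system as follows. The tagged particle, if it exists, uses $Y$ and its own two clocks. Every other active particle, at rate $1+\lambda$, executes the first unused instruction at its vertex. (A similar separation of the randomness into two sources appears in \cite[Section 5]{RT}.) Let $\cF$ be the $\sigma$-algebra generated by $N$, $Y$ and the stacks. The variables $R_n$ are $\cF$-measurable and do not depend on $B$.

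\begin{claim}\label{compare}
Before the $(n+1)$-th jump of the tagged particle, or during all time if there is no such jump, the other particles use at most $R_n$ instructions at $Y_n$.
\end{claim}

\begin{proof}
List the topplings made by the other particles in this period in chronological order. It suffices to show, by induction along the list, that they are legal when performed starting from $\xi_n$. At every stage, the number of particles at $x$ in this comparison exceeds the number of untagged particles at $x$ in the $B$-system by a constant $e(x)\ge0$. Moreover $e(x)\ge1$ for $x\in\{Y_0,\dots,Y_n\}$.

Suppose that the next toppling is at $x$, so that $x$ holds an active untagged particle. If the comparison has at least two particles at $x$, the toppling is legal. If not, there is exactly one untagged particle at $x$ and $e(x)=0$, so the tagged particle has not been to $x$. Then \eqref{rule} applies to $x$ in both systems, with the same number of particles and the same used instructions. The toppling is again legal.
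\end{proof}

Let $a_n$ be the probability that the tagged particle exists and makes at least $n$ jumps in the $B$-system, and let $c=(\lambda/(1+\lambda))^{2K+2}$.

\begin{claim}\label{trap}
$a_n\le\varepsilon(K)+(1-c)^n$.
\end{claim}

\begin{proof}
Condition on $\cF$. Only the clocks remain random. Together with the counts of used instructions and of tagged jumps, the system is a Markov chain with bounded rates. Suppose that $R_n\le K$, and start observing at the $n$-th jump of the tagged particle (at time $0$ if $n=0$).

Until its next jump, call a transition a \emph{delay} if the tagged particle turns inactive or another particle uses an instruction at $Y_n$. By Claim~\ref{compare}, there are at most $K$ delays of the second kind. Between two delays of the first kind some particle must enter $Y_n$ and leave it, which is a delay of the second kind. So there are at most $2K+1$ delays.

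The tagged particle jumps at rate $1$ while active, and cannot jump otherwise. While it is active, delays occur at rate $\lambda$ if it is alone, and at rate at least $1+\lambda$ if it is not. Hence, both at the start and after each delay, the conditional probability that it jumps before any further delay is at most $1/(1+\lambda)$. It has at most $2K+2$ such opportunities. So with conditional probability at least $c$ it never jumps again.

It follows that $a_n-a_{n+1}\ge c\,(a_n-\varepsilon(K))$, that is,
\[
a_{n+1}-\varepsilon(K)\le(1-c)\,(a_n-\varepsilon(K)).
\]
Iterating proves the claim.
\end{proof}

The bound of Claim~\ref{trap} does not depend on $B$. By Claim~\ref{exists}, it also bounds the probability that particle $(v,i)$ exists and makes $n$ jumps by time $t$ in the infinite system. Letting $t\to\infty$ and then $n\to\infty$, we see that the probability that it exists and jumps infinitely often is at most $\varepsilon(K)$. By \eqref{eps} this probability is $0$. \qed

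\section{Proof of Theorem~\ref{arw}}\label{sec:arw}

Let $Y$ be the $p$-walk and let $\nu$ be its law when started at $o$. By Claim~\ref{exists}, ARW is a $\nu$-model. By invariance, the increments of $\log w(Y_n)$ are i.i.d.\ and bounded. Denote their mean by $\kappa$.

\begin{claim}\label{drift}
If $\kappa\ge0$, then a.s.\ $Y$ is not light. If $\kappa<0$, then a.s.\ $Y$ is light, and the variables $H_n$ are finite and tight.
\end{claim}

\begin{proof}
Along a light path the weights tend to $0$. A random walk on the real line with bounded increments of nonnegative mean a.s.\ does not tend to $-\infty$. This proves the first assertion.

Let $\kappa<0$. By the law of large numbers, $S=\sum_{j\ge0}w(Y_j)/w(Y_0)$ is a.s.\ finite. Thus $Y$ is light, and in particular transient, so $g(x,x)=g(o,o)<\infty$ for all $x$. By \eqref{mtp} with $F=p$, the formula $\hat p(y,x)=p(x,y)w(x)/w(y)$ defines a transition kernel. Its Green function $\hat g$ satisfies
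\[
g(x,y)\,\frac{w(x)}{w(y)}=\hat g(y,x)\le\hat g(x,x)=g(o,o).
\]
Therefore
\[
H_n\le g(o,o)\sum_{k=0}^n\frac{w(Y_n)}{w(Y_k)}.
\]
Reversing the order of the first $n$ increments shows that the last sum has the law of $\sum_{j=0}^nw(Y_j)/w(Y_0)$, which is at most $S$.
\end{proof}

For simple random walk, \eqref{mtp} and the symmetry of $p$ give $\E\big(w(Y_1)/w(Y_0)\big)=1$. If $\Gamma$ is not unimodular, this ratio is not constant, and $\kappa<0$ by Jensen's inequality. This justifies the remark following Theorem~\ref{general}.

Suppose that ARW is vertex-fixating. If $\kappa\ge0$, it is particle-fixating by Claim~\ref{drift} and Theorem~\ref{general}. If $\kappa<0$, note that the variables $M(x)$ are finite and identically distributed. Claim~\ref{drift} and Theorem~\ref{tight} then give the same conclusion.

The converse is the easy direction, and the argument is standard. Let $I=\{x:M(x)=\infty\}$.

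\begin{claim}\label{closed}
Almost surely, if $x\in I$ and $p(x,y)>0$, then $y\in I$.
\end{claim}

\begin{proof}
A particle that stays at $x$ forever is eventually inactive, so there is at most one such particle. Hence if $x\in I$, there are infinitely many jumps out of $x$. Consider the event that at least $k+l$ jumps out of $x$ occur by time $t$, and none of those numbered $k+1,\dots,k+l$ goes to $y$. Generating a $B$-system from the stacks shows that this event has probability at most $(1-p(x,y))^l$ there. By Claim~\ref{exists}, the same holds in the infinite system. Let $t\to\infty$, then $l\to\infty$, and take a union over $k$.
\end{proof}

If ARW is not vertex-fixating, then with positive probability $I$ is nonempty, and in that case some particle visits $I$. By Claim~\ref{closed}, this particle never leaves $I$. If it jumped finitely often, it would eventually remain inactive at a vertex of $I$. That is impossible, since other particles arrive there at arbitrarily late times. So ARW is not particle-fixating. \qed

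\end{document}
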